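\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption #1.}\ }{\par\medskip}
\newcommand{\R}{\mathbb R}

\title{Skew-symmetric distributions and Fisher information:\\ A short proof by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hallin and Ley [\textit{Bernoulli} \textbf{20} (2014) 1432--1453] classify the Fisher singularities of univariate skew-symmetric families. They characterize the simple, double and triple ones, and show that quadruple ones do not exist. We give a short, self-contained proof of the whole classification, under the same assumptions. The idea is to apply the successive corrections of location and scale to the symmetric kernel, leaving the skewed density fixed. Double singularity is then settled by one integration. The two remaining cases follow from four terms of the series for $\log(1+t)$, because Gaussian log-likelihood ratios are quadratic polynomials. The argument also excludes quadruple singularity without the condition on even-order derivatives to which this exclusion had been attributed.
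\end{abstract}

\section{Introduction}

A univariate \emph{skew-symmetric} family (Azzalini and Capitanio \cite{AC03}; Wang, Boyer and Genton \cite{WBG04}) consists of the densities
\begin{equation}\label{model}
x\mapsto \sigma^{-1}p_\delta\bigl(\sigma^{-1}(x-\mu)\bigr),\qquad p_\delta(z):=2f(z)\Pi(z,\delta),
\end{equation}
built from the following ingredients:
\begin{enumerate}
\item[(a)] parameters $\mu\in\R$, $\sigma>0$ and $\delta\in\R$, for location, scale and skewness;
\item[(b)] an even, strictly positive density $f$, the \emph{symmetric kernel};
\item[(c)] a \emph{skewing function} $\Pi:\R^2\to[0,1]$, for which
\begin{equation}\label{skew}
\Pi(z,\delta)+\Pi(-z,\delta)=1,\qquad \Pi(z,0)=1/2,
\end{equation}
and, whenever the derivative exists,
\begin{equation}\label{even}
\partial_\delta^{\,j}\Pi(z,0)=0,\qquad j=2,4,\ldots.
\end{equation}
\end{enumerate}
With $\phi$ and $\Phi$ the standard normal density and distribution function, the choice $f=\phi$, $\Pi(z,\delta)=\Phi(\delta z)$ gives the \emph{skew-normal} family of Azzalini \cite{A85}.

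Azzalini noticed that the Fisher information matrix of that family is singular at $\delta=0$. Rotnitzky \textit{et al.} \cite{Ro00} treat such models by reparametrizing repeatedly, until a higher derivative of the log-likelihood supplies a usable score. For the skew-normal this is the third derivative, and $\delta$ is estimated at rate $n^{1/6}$ (Chiogna \cite{C05}). Hallin and Ley \cite{HL12} identified all pairs $(f,\Pi)$ with singular information. In \cite{HL14}, they determined how often the singularity can recur. It occurs twice exactly when $f=\phi$ and $\partial_\delta\Pi(z,0)$ is linear in $z$, three times exactly when $\partial^3_\delta\Pi(z,0)$ is moreover a cubic of a specific form, and never four times.

We know of no proof of this classification other than the original one. Ho and Nguyen \cite{HN16} recover the skew-normal rate within a theory of finite mixtures. Ley \cite{L20} and, on the torus, Schutte, Loizidou and Laheurte \cite{SLL26} and Ley and Loizidou \cite{LL26} deal with the singularity of the ordinary information matrix. The original proof has two laborious parts. For double singularity, it solves a Riccati equation in full and discards the unwanted solutions through the tail behaviour of a nonelementary integral. For the higher orders, it differentiates the reparametrized log-likelihood three and four times, with $\delta$ present in the kernel and in both arguments of $\Pi$; only the outcome of those calculations is printed.

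Our aim is to remove both parts. Likelihood ratios are invariant under a change of variable, so the reparametrization can be transferred from the skewed density to the kernel it is compared with. The condition for double singularity then becomes an equality between two exact derivatives. Once the kernel is Gaussian, any reparametrization contributes only a polynomial of degree at most two, and it remains to look for terms of higher degree in $\log(2\Pi)$. The proof uses Taylor's formula and no result from the literature.

Section~\ref{simple} covers simple singularity and carries out the transfer. Sections~\ref{double} and~\ref{higher} prove Theorems 3.1 and 4.1 of \cite{HL14}, which keep their numbers here. These theorems concern the ranks of information matrices; we do not revisit the likelihood theory that turns ranks into rates. Section~\ref{examples} gives examples and Section~\ref{final} two by-products, none of which the proof needs.

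\section{Simple singularity}\label{simple}

\subsection{Simple singularity: Two odd scores}\label{first}

The assumptions and the parity argument of this subsection are those of Hallin and Ley \cite{HL12,HL14}. Primes denote derivatives in $z$.

\begin{assumption}{(A1)}
The kernel $f$ is standardized and continuously differentiable, and the functions
\[
\ell_1:=-f'/f,\qquad \ell_2:=-(zf)'/f=z\ell_1-1
\]
belong to $L^2(f)$.
\end{assumption}

\begin{assumption}{(A2)}
At every point $(z,0)$, $\Pi$ is continuously differentiable. The function $\psi:=\partial_\delta\Pi(\cdot,0)$ belongs to $L^2(f)$ and is not identically zero.
\end{assumption}

Standardization selects one member of each scale family, and selects $\phi$ among the centred normal densities. Let $\Psi$ be a primitive of $\psi$, and let $\mathcal E_\Psi$ be the set of probability densities proportional to $e^{-a\Psi}$ for some real $a$, necessarily nonzero. The requirement $\psi\not\equiv0$ is tacit in \cite{HL14}, and is needed there too: if $\psi\equiv0$, the information is trivially singular while $\mathcal E_\Psi$ is empty.

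Ranks do not depend on $(\mu,\sigma)$, which we set to $(0,1)$. At $\delta=0$, the scores for location, scale and skewness are $\ell_1$, $\ell_2$ and $2\psi$, and the information matrix is their Gram matrix in $L^2(f)$. The function $\ell_1$ is odd and nonzero, and $\ell_2$ is even and nonzero. Hence, for a continuous $S\in L^2(f)$, \emph{the Gram matrix of $(\ell_1,\ell_2,S)$ is singular if and only if the odd part of $S$ is a multiple of $\ell_1$ and its even part is a multiple of $\ell_2$.}

By \eqref{skew}, $\psi$ is odd. Singularity therefore means that
\begin{equation}\label{b}
2\psi=b\,\ell_1\qquad\text{for some } b\ne0 .
\end{equation}
With $a:=2/b$, this reads $(\log f)'=-a\psi$, that is, $f\in\mathcal E_\Psi$.

\subsection{Higher-order scores: Moving the kernel}\label{moving}

We first recall how repeated singularity is defined in \cite{HL14}, following \cite{Ro00}. Write $[\delta^k]F:=\partial_\delta^kF(\cdot,0)/k!$. Given polynomials $m=m(\delta)$ and $s=s(\delta)$ with $m(0)=0$ and $s(0)=1$, take $\mu+\sigma m$ and $\sigma s$ as new location and scale parameters, for $\delta$ near zero. Their scores at $\delta=0$ are still $\ell_1$ and $\ell_2$. When they equal $0$ and $1$, the density \eqref{model} is $s\,p_\delta(m+sx)$, and its log-likelihood ratio against $\delta=0$ is
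\[
\Lambda(x,\delta):=\log\frac{s\,p_\delta(m+sx)}{f(x)} .
\]
Start from $(m,s)=(0,1)$. At step $k=1,2,\ldots$, the score for skewness is $S_k:=[\delta^k]\Lambda$. If the Gram matrix of $(\ell_1,\ell_2,S_k)$ is nonsingular, the process stops. Otherwise $S_k=\alpha\ell_1+\beta\ell_2$ for unique constants $\alpha,\beta$, and one goes to step $k+1$ after the Gram--Schmidt update
\begin{equation}\label{update}
(m,s)\ \longmapsto\ (m+\alpha\delta^k,\ s+\beta\delta^k).
\end{equation}
The family has a \emph{simple}, \emph{double}, \emph{triple} or \emph{quadruple singularity} if the matrix is singular at step $1$, $2$, $3$ or $4$, respectively; each notion presupposes the previous ones. In \cite{HL14}, $S_k$ appears as the score for $\operatorname{sign}(\delta)|\delta|^k$, up to a sign that does not affect the rank.

Now leave $p_\delta$ in place and move the kernel instead:
\[
R(z,\delta):=\log\frac{p_\delta(z)}{q_{m,s}(z)},\qquad q_{m,s}(z):=\frac1s\,f\Bigl(\frac{z-m}{s}\Bigr).
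\]
Then $\Lambda(x,\delta)=R(m+sx,\delta)$. Consider step $k$, with $f$ and $\Pi$ being $k$ times continuously differentiable ($\Pi$ at the points $(z,0)$). Suppose that
\begin{equation}\label{induction}
[\delta^j]R\equiv0\qquad\text{for } 0\le j<k,
\end{equation}
as is the case for $k=1$. The $z$-derivatives of these coefficients vanish too. The two-variable Taylor polynomial of order $k$ of $R$ at $(x,0)$ thus reduces to its term in $\delta^k$. Since $m+sx=x+O(\delta)$,
\[
\Lambda(x,\delta)=\delta^k\,\bigl([\delta^k]R\bigr)(x)+o(\delta^k),
\]
so that $S_k=[\delta^k]R$. Next, $(\ell_1(z),\ell_2(z))$ is the gradient at $(0,1)$ of the $C^1$ map $(m,s)\mapsto\log q_{m,s}(z)$. If $S_k=\alpha\ell_1+\beta\ell_2$, the update \eqref{update} therefore adds $\delta^kS_k+o(\delta^k)$ to $\log q_{m,s}$. The updated $R$ is then $o(\delta^k)$ for every $z$, which is \eqref{induction} at step $k+1$. By induction, we have proved the following.

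\begin{lemma}\label{transfer}
If step $k$ is reached, $f$ is of class $C^k$, and $\Pi$ is $k$ times continuously differentiable at every $(z,0)$, then $S_k=[\delta^k]R$.
\end{lemma}

The gain is that, in $R$, the first argument of $\Pi$ does not depend on $\delta$. All expansions from here on are for fixed $z$.

\section{Double singularity}\label{double}

Step 2 is reached when \eqref{b} holds, and then $(m,s)=(b\delta,1)$.

\begin{assumption}{(A2$^+$)}
Assumptions (A1) and (A2) hold with $f\in\mathcal E_\Psi$, the function $\Pi$ is twice continuously differentiable at every $(z,0)$, and $f''/f\in L^2(f)$.
\end{assumption}

Here $f$ is of class $C^2$ because $\psi$ is of class $C^1$. As $\ell_1=a\psi$ and $f''/f=a^2\psi^2-a\psi'$, the integrability conditions are the same as in \cite{HL14}.

By \eqref{even} and \eqref{b}, the two densities to be compared are
\begin{align*}
p_\delta&=f-b\delta f'+o(\delta^2),\\
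q_{b\delta,1}&=f-b\delta f'+\tfrac12b^2\delta^2f''+o(\delta^2).
\end{align*}
Lemma~\ref{transfer} gives $S_2=-b^2f''/(2f)$, an even function. The singularity is thus double if and only if $S_2=\beta\ell_2$ for some $\beta$, that is,
\begin{equation}\label{ode}
\tfrac12b^2f''=\beta\,(zf)' .
\end{equation}
Integrate from $0$, where $f'$ vanishes by symmetry. This yields $\tfrac12b^2f'=\beta zf$, so $f$ is proportional to $\exp(\beta z^2/b^2)$. Being a standardized density, $f$ equals $\phi$, and \eqref{b} becomes $2\psi(z)=bz$. Conversely, if $f=\phi$ and $2\psi(z)=bz$, then \eqref{b} holds, and so does \eqref{ode}, with $\beta=-b^2/2$.

Together with Section~\ref{first}, this proves the first half of the classification.

\begin{theorem}[Hallin and Ley \cite{HL12,HL14}]\label{thm1}
For the family \eqref{model}:
\begin{enumerate}
\item[\textup{(i)}] under \textup{(A1)} and \textup{(A2)}, the Fisher information at $\delta=0$ is singular if and only if $f\in\mathcal E_\Psi$;
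\item[\textup{(ii)}] under \textup{(A2$^+$)}, there is a double singularity if and only if $f=\phi$ and $\psi(z)=cz$ for some constant $c$, necessarily nonzero.
\end{enumerate}
\end{theorem}

The ingredients are familiar from other settings. The ratio $f''/f$ is the score used to test for heterogeneity in a location parameter (Chesher \cite{C84}). For $f=\phi$, \eqref{ode} is the heat equation behind the singularities of normal mixtures (see \cite{HN16}). It is also the classical linearization of the Riccati equation met in \cite{HL14}.

\section{Higher-order singularities}\label{higher}

By Section~\ref{double}, step 3 is reached exactly when $f=\phi$ and $2\psi(z)=bz$. In that case
\[
\ell_1=z,\qquad \ell_2=z^2-1,\qquad (m,s)=\bigl(b\delta,\ 1-\tfrac12b^2\delta^2\bigr).
\]
Steps 3 and 4 call for the following assumptions, respectively.

\begin{assumption}{(A2$^{++}$)}
In addition to (A2$^+$), $\Pi$ is three times continuously differentiable at every $(z,0)$, and $S_3\in L^2(\phi)$ if step 3 is reached.
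\end{assumption}

\begin{assumption}{(A2$^{+++}$)}
In addition to (A2$^{++}$), $\Pi$ is four times continuously differentiable at every $(z,0)$.
\end{assumption}

Since the kernel is Gaussian,
\begin{equation}\label{Q}
R=\log(2\Pi)-Q,\qquad Q:=\frac{z^2}{2}-\frac{(z-m)^2}{2s^2}-\log s .
\end{equation}
Whatever $m$ and $s$ are, \emph{each $[\delta^k]Q$ is a polynomial in $z$ of degree at most two.}

Put $\Upsilon:=\partial_\delta^3\Pi(\cdot,0)$ and $w:=(\Upsilon+b^3z^3)/3$; both are odd by \eqref{skew}. In view of \eqref{even}, $2\Pi=1+bz\delta+\frac13\Upsilon\delta^3+o(\delta^4)$, and the series for $\log(1+t)$ gives
\begin{equation}\label{log}
\log(2\Pi)=bz\,\delta-\frac{b^2z^2}{2}\,\delta^2+w\,\delta^3+\Bigl(\frac{b^4z^4}{12}-bzw\Bigr)\delta^4+o(\delta^4).
\end{equation}
The last coefficient is $-bz\Upsilon/3-b^4z^4/4$, rewritten in terms of $w$. Under (A2$^{++}$) alone, both expansions hold up to $o(\delta^3)$.

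\medskip\noindent\emph{Step 3.}
All terms of $Q$ are even in $\delta$ except $zm/s^2=bz\delta+b^3z\delta^3+O(\delta^5)$. By Lemma~\ref{transfer},
\[
S_3=w-b^3z .
\]
This function is odd, so the singularity is triple if and only if $w$ is a multiple of $z$. Equivalently, $\Upsilon(z)=\alpha_1z-b^3z^3$ for some constant $\alpha_1$.

\medskip\noindent\emph{Step 4.}
If this step is reached, $w$ is a multiple of $z$. Lemma~\ref{transfer}, \eqref{Q} and \eqref{log} then give
\[
S_4=\frac{b^4}{12}\,z^4+\text{a polynomial of degree at most two}.
\]
As $b\neq0$, this polynomial has degree four. It lies in $L^2(\phi)$ and is not a combination of $z$ and $z^2-1$, so the process stops.

\medskip
Recalling that $b=2/a$, we obtain the second half of the classification.

\begin{theorem}[Hallin and Ley \cite{HL14}]\label{thm2}
For the family \eqref{model}:
\begin{enumerate}
\item[\textup{(i)}] under \textup{(A2$^{++}$)}, there is a triple singularity if and only if, for some $a\ne0$ and $\alpha_1\in\R$,
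\[
f=\phi,\qquad \psi(z)=\frac za,\qquad \Upsilon(z)=\alpha_1z-\frac{8}{a^3}z^3;
\]
\item[\textup{(ii)}] under \textup{(A2$^{+++}$)}, there is never a quadruple singularity.
\end{enumerate}
\end{theorem}

\section{Examples}\label{examples}

The following families, of types discussed in \cite{HL14}, show that all three orders occur. For a Student kernel, the skewing function $\Phi(\delta\ell_1(z))$ satisfies \eqref{b}. The singularity is simple and, the kernel not being Gaussian, not double.

Next let $f=\phi$ and $\Pi(z,\delta)=G(\delta z)$, where $G$ is a distribution function with a smooth even density $g$ and $g(0)>0$. The singularity is double, with
\[
b=2g(0),\qquad 3w=\bigl(g''(0)+8g(0)^3\bigr)z^3 .
\]
For $G=\Phi$, the coefficient of $z^3$ is $(4/\pi-1)\phi(0)\neq0$, so the skew-normal has no triple singularity. For the logistic $G$, we have $g(0)=1/4$ and $g''(0)=-1/8$; then $w=0$ and the singularity is triple.

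\section{Some concluding remarks}\label{final}

\subsection{The reparametrizations and their scores}

The explicit formulas of \cite{HL14} come at little extra cost. In the triple case $S_3=dz$, with $d:=\alpha_1/3-b^3$. The updates \eqref{update} thus lead successively to
\[
(m,s)=(b\delta,\,1),\qquad \bigl(b\delta,\,1-\tfrac12b^2\delta^2\bigr),\qquad \bigl(b\delta+d\delta^3,\,1-\tfrac12b^2\delta^2\bigr),
\]
which are the three reparametrizations of that paper. For the last one, \eqref{Q} gives $[\delta^4]Q=-\frac38b^4(z^2+1)-bd$, whence
\[
S_4=\frac{b^4}{12}\,(z^4-6z^2+3)-\Bigl(bd+\frac{b^4}{8}\Bigr)(z^2-1).
\]
This is the fourth-order score of \cite{HL14}, written in Hermite polynomials. The information left after projecting out location and scale is $b^8/6$, whatever $\alpha_1$ may be.

\subsection{The role of even-order derivatives}

Hallin and Ley explain Theorem~\ref{thm2}(ii) by the vanishing of $\partial_\delta^4\Pi(z,0)$. In fact parity in $z$ is enough. Drop \eqref{even}, which Section~\ref{simple} never uses, and consider, near $\delta=0$, the half log-odds
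\[
L:=\frac12\log\frac{\Pi}{1-\Pi},\qquad L_j:=[\delta^j]L .
\]
By \eqref{skew}, $L_0=0$ and every $L_j$ is odd. Moreover $2\Pi=1+\tanh L$, so that
\[
\log(2\Pi)=L-\log\cosh L=L-\tfrac12L^2+\tfrac1{12}L^4+O(L^6).
\]
In Section~\ref{double}, $p_\delta$ acquires the term $fL_2\delta^2$, and $S_2=L_2-b^2f''/(2f)$. Suppose that the singularity is double. The even part of $S_2$ forces $f=\phi$ and $L_1=2\psi=bz$ as before, and the odd part forces $L_2$ to be a multiple of $z$. Writing $\simeq$ for equality up to a polynomial of degree at most two, we get from \eqref{Q}
\[
S_3\simeq L_3-L_1L_2\simeq L_3 .
\]
A triple singularity therefore makes $L_3$ a multiple of $z$ as well, and then
\[
S_4\simeq L_4-L_1L_3-\tfrac12L_2^2+\tfrac1{12}L_1^4\simeq L_4+\tfrac1{12}b^4z^4 .
\]
Since $L_4$ is odd, the even part of $S_4$ has degree four. This proves our last statement.

\begin{proposition}
Let $\Pi$ satisfy \eqref{skew} but not necessarily \eqref{even}, and let \textup{(A2$^{+++}$)} hold. If step 4 is reached, then $\ell_1$, $\ell_2$ and $S_4$ are linearly independent.
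\end{proposition}

Under \eqref{even}, one has $L_2=0$ and $L_3=w$. The conditions on $\psi$ and $\Upsilon$ in Theorem~\ref{thm2}(i) thus say that the log-odds of $\Pi$ are linear in $z$ up to order $\delta^3$. This explains the constant $-8/a^3$, and also the logistic example, for which $L=\delta z/2$ exactly.

\end{document}
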